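\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[SRB measures with unstable directions of arbitrary dimension]
{Existence of SRB Measures for Partially Hyperbolic Attractors in Banach
Spaces with Unstable Directions of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{SRB measure, infinite dimensional unstable manifolds, partial
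hyperbolicity, spatially extended systems}

\begin{abstract}
We construct ergodic SRB measures on partially hyperbolic attractors in Banach
spaces whose unstable directions may be infinite dimensional. The attractor has
to be compact only in a weak topology. One structural hypothesis is needed: the
derivative must preserve a dense space of directions along which smooth measures
exist. It is automatic for norm compact attractors, which gives the theorem of
Lian, Liu and Lu under weaker assumptions. It is also automatic for lattice
systems with summable power law couplings of any strength, and for
reaction--diffusion systems on $\R^d$. A uniformly hyperbolic example shows that
it cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

An invariant measure of a smooth dynamical system is an SRB measure if it is
smooth along unstable manifolds. For dissipative systems such measures take the
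place of the invariant volume; see the survey \cite{Y}. The basic way to find
one, due to Pesin and Sinai \cite{PS}, is to push forward a smooth measure on an
unstable manifold and take time averages. In finite dimensions this method has
recently reached low regularity \cite{DGT} and systems without an invariant
splitting \cite{BB}.

Eckmann and Ruelle \cite{ER} asked for a corresponding theory in infinite
dimensions. SRB measures were found for forced parabolic equations in
\cite{LWY}, and were characterized by the entropy formula in \cite{BY,LMZ}. The
general existence theorem is due to Lian, Liu and Lu, first in Hilbert spaces
\cite{LLL1} and then in Banach spaces \cite[Theorem 2.3]{LLL2}. It says that a
compact partially hyperbolic attractor of an injective $C^2$ map, with injective
and quasi-compact derivative, carries an SRB measure. In all of these works the
unstable manifolds have finite dimension.

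Spatially extended systems are therefore left out. Their attractors are compact
only for local convergence, and their unstable manifolds can be infinite
dimensional. Their SRB measures have been studied for coupled map lattices,
starting with Bunimovich and Sinai \cite{BS}; see
\cite{PS2,KK,BK,JP,Ru,BKL,KL}. These theorems start from an uncoupled expanding
or hyperbolic map and assume that the coupling is small. They often also give
uniqueness and mixing, which we do not consider.

This paper removes finite dimensionality from the theorem of \cite{LLL2}. Since
there is no Lebesgue measure on an infinite dimensional leaf, smoothness means
continuity in total variation under a dense space $H$ of translations. On a
finite dimensional leaf this is absolute continuity. We prove the following.
\begin{itemize}
\item A weakly compact partially hyperbolic attractor has an ergodic SRB measure
whenever there is an admissible space $H$ (Theorem \ref{T:main}). Its entropy is
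infinite if the unstable directions are infinite dimensional.
\item For norm compact attractors the whole space is admissible. So the theorem
of \cite{LLL2} holds without injectivity or quasi-compactness (Corollary
\ref{C:compact}).
\item For extended systems on $\Z^d$ or $\R^d$ an admissible space always exists
under a mild decay condition (Theorem \ref{T:local}). The coupling need not be
small, and there may be infinitely many neutral directions.
\item Without an admissible space the statement is false, even for a very weak
notion of SRB measure (Theorem \ref{T:counter}).
\end{itemize}

The proof in \cite{LLL2} relies on unstable Jacobians and on finitely many
foliation boxes, and neither is available here. We replace densities by an
integration by parts inequality and Jacobians by traces of nuclear operators.
Boxes are replaced by partitions of unity whose total gradient along $H$ is
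bounded independently of the number of pieces. Several ideas are borrowed. The
scheme is that of \cite{PS}, organized like Dolgopyat's standard pairs \cite{D}.
The main estimate is of Lasota--Yorke type \cite{LaY}; such estimates were first
used on infinite lattices in \cite{KK}. Differentiable measures go back to Fomin
and Skorokhod (see \cite{Bo}). Our definition by averages over plaques resembles
the one in \cite{BB}, and Lemma \ref{L:wiener} adapts an argument of
Sj\"ostrand \cite{Sj}.

Section 2 contains the setting and the results, which are proved in Sections
3--5. The facts about measures that we use are proved in two appendices.

\section{Settings and Main Results}

Let $(\X,|\cdot|)$ be a real Banach space. Let $\tau$ be a Hausdorff locally
convex topology on $\X$, weaker than or equal to the norm topology, in which the
closed unit ball is closed. Examples are the norm topology and coordinatewise
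convergence in $\ell^\infty$. Distances and derivatives refer to the norm. The
set $\Lambda$ below carries the topology $\tau$. We assume:
\begin{itemize}
\item[C1)] $\Lambda\subset\X$ is nonempty, bounded, compact and metrizable,
$f(\Lambda)=\Lambda$, and $f|_\Lambda$ is continuous.
\item[C2)] For some $r>0$, the map $f$ is $C^2$ on
$U=\{z:\mathrm{dist}(z,\Lambda)<r\}$, and $Df$, $D^2f$ are bounded there.
\item[C3)] $\Lambda$ is an attractor: every infinite backward orbit in $U$ lies
in $\Lambda$.
\end{itemize}
As $f$ need not be injective, we work on the compact metrizable space $\hL$ of
orbits $x=(x_n)_{n\in\Z}$ in $\Lambda$, with the shift $(\sigma x)_n=x_{n+1}$.
The map $x\mapsto x_0$ identifies the invariant measures of $\sigma$ with those
of $f|_\Lambda$. If $f$ is injective, it also identifies $\hL$ with $\Lambda$.

Suppose that for each $x\in\hL$ there is a splitting $\X=E^u_x\oplus E^{cs}_x$
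into closed subspaces, with $E^u_x\neq\{0\}$. Suppose also that $Df_{x_0}$ maps
$E^u_x$ bijectively onto $E^u_{\sigma x}$ and maps $E^{cs}_x$ into
$E^{cs}_{\sigma x}$. Let $P_x$ be the projection onto $E^u_x$, and put
\[
G_n(x)=\begin{cases}Df^n_{x_0}(I-P_x),&n\ge0,\\
-\big(Df^{|n|}_{x_n}|_{E^u_{\sigma^nx}}\big)^{-1}P_x,&n<0.\end{cases}
\]

\begin{definition}
We call $f|_\Lambda$ \emph{partially hyperbolic} if there is such a splitting
with the following properties.
\begin{itemize}
\item[P1)] There is $\lambda_0>0$ such that
$\sup_{x\in\hL,\,n\in\Z}e^{-\lambda n}\|G_n(x)\|<\infty$ for every
$\lambda\in(0,\lambda_0)$.
\item[P2)] The map $(x,v)\mapsto P_xv$ is $\tau$-continuous when $v$ is
restricted to any ball.
\end{itemize}
\end{definition}

Thus $E^u$ is uniformly expanded and $E^{cs}$ grows at most subexponentially.
The hypotheses of \cite{LLL2} imply C1)--C3), P1) and P2), with $\tau$ the norm
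topology.

The unstable manifold $W^u(x)$ consists of the $y\in\hL$ for which
$|y_n-x_n|\to0$ exponentially as $n\to-\infty$. Put $\lambda=\lambda_0/2$ and fix
any sufficiently small $\eta>0$. Define
\begin{gather*}
d(x,y)=\sup_{n\le0}e^{-\lambda n}|y_n-x_n|,\qquad
W(x)=\{y\in\hL:d(x,y)\le\eta\},\\
T_x(y)=P_x(y_0-x_0).
\end{gather*}
By Lemma \ref{L:manifold}, $W(x)$ is a local unstable manifold and
$T_x:W(x)\to E^u_x$ is a chart on it.

For a Radon measure $\nu$ on $(\X,\tau)$, let $\nu^v$ be its translate by $v$ and
$\|\nu\|$ its total variation. We say that $\nu$ is \emph{continuous along} a
subspace $F$ if $\|\nu^{sv}-\nu\|\to0$ as $s\to0$, for every $v\in F$. We call a
subspace $H\subset\X$ \emph{dense} if every vector of $\X$ lies in the
$\tau$-closure of a norm bounded subset of $H$. By P2), $H^u_x:=P_xH$ is then
$\tau$-dense in $E^u_x$.

\begin{definition}\label{D:SRB}
Let $H$ be dense. An invariant probability measure $\mu$ is an \emph{SRB measure
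relative to $H$} if
\begin{equation}\label{E:rep}
\mu=\int_{\hL}\mu_x\,d\rho(x),
\end{equation}
where $\rho$ is a probability measure, $(\mu_x)$ is a measurable family of
probability measures on the sets $W(x)$, and $\nu_x=(T_x)_*\mu_x$ is continuous
along $H^u_x$ for $\rho$-a.e.\ $x$.
\end{definition}

For this definition to be satisfiable, the unstable spaces must carry some
smooth measures. We make this quantitative. Let $F\subset E$ be a continuous
inclusion of Banach spaces. A \emph{mollifier} for $(E,F)$ is a pair of random
variables $\xi\in E$ and $\beta\in F^*$ such that $\xi$ takes values in a norm
compact set $K_\xi$, $\beta$ is Bochner integrable, and
\begin{equation}\label{E:moll}
\E[D\phi(\xi)v]=\E[\beta(v)\phi(\xi)]
\end{equation}
for all $v\in F$ and all real $C^1$ functions $\phi$ defined near $K_\xi$. Its
\emph{cost} is $\max_{t\in K_\xi}|t|\cdot\E\|\beta\|$.

\begin{definition}
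A separable Banach space $(H,|\cdot|_H)$, continuously embedded in $\X$, is
\emph{admissible} if the following hold.
\begin{itemize}
\item[H1)] $H$ is dense.
\item[H2)] The operators $Df_z$ $(z\in U)$ and $G_n(x)$ preserve $H$. The map
$z\mapsto Df_z|_H$ is $C^1$ from $U$ to $L(H)$, and is bounded together with its
derivative. The estimate P1) holds in the norm of $L(H)$.
\item[H3)] Each $H^u_x=H\cap E^u_x$ has the approximation property, and the pairs
$(E^u_x,H^u_x)$ have mollifiers of uniformly bounded cost.
\end{itemize}
\end{definition}

\begin{remark}
An inclusion $F\subset E$ is \emph{$\frac12$-nuclear} if
$v=\sum_mc_m^2\ell_m(v)e_m$ for all $v\in F$, where $\|\ell_m\|_{F^*}\le1$,
$|e_m|_E\le1$, $c_m\ge0$ and $\sum c_m<\infty$. Given H2), condition H3) holds if
$H$ has the approximation property and $H\subset\X$ is $\frac12$-nuclear. This
follows from Lemma \ref{L:product}.
\end{remark}

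\begin{theorem}\label{T:main}
Assume {\rm C1)--C3)}. If $f|_\Lambda$ is partially hyperbolic and $H$ is
admissible, then there is an ergodic SRB measure relative to $H$. Its
representation \eqref{E:rep} can be chosen so that, for some $c\in L^1(\rho)$ and
$\rho$-a.e.\ $x$,
\begin{equation}\label{E:BV}
\|\nu_x^{P_xv}-\nu_x\|\le c(x)|v|_H\qquad\text{for all }v\in H.
\end{equation}
\end{theorem}

The next statement compares Definition \ref{D:SRB} with the usual ones. Part (2)
is the property used to define SRB measures of expanding lattices in \cite{BK}.

\begin{prop}\label{P:props}
In this setting, let $\mu$ be any SRB measure relative to $H$.
\begin{itemize}
\item[(1)] If all $E^u_x$ are finite dimensional, then $\mu$ is an SRB measure in
the sense of \cite{LLL2}: its conditional measures for every measurable partition
subordinate to the unstable manifolds are absolutely continuous.
\item[(2)] Let $\ell:\X\to\R^k$ be linear and $\tau$-continuous, with
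$\ell(E^u_y)=\R^k$ for $\mu$-a.e.\ $y$. Then the law of $\ell(y_0)$ is absolutely
continuous under $\rho$-a.e.\ $\mu_x$, and hence under $\mu$.
\item[(3)] $h_\mu(f)\ge\lambda\inf_x\dim E^u_x$. In particular, the entropy is
infinite if all $E^u_x$ are infinite dimensional.
\end{itemize}
\end{prop}

\begin{cor}\label{C:compact}
Assume {\rm C1)--C3)} and partial hyperbolicity, with $\X$ separable and $\tau$
the norm topology. Then $\dim E^u_x$ is bounded and $H=\X$ is admissible. Hence
there is an ergodic SRB measure in the sense of \cite{LLL2}.
\end{cor}

We turn to extended systems. Let $B$ be a separable Banach space with the
approximation property, and let $B_1\subset B$ be a $\frac12$-nuclear inclusion.
For lattices one takes $B_1=B=\R^q$. Let $\X=\ell^\infty(\Z^d;B)$, and let $\tau$
be coordinatewise norm convergence. With $|k|$ the maximum norm, put
\[
l(k)=1+\log(1+|k|),\qquad w(k)=l(k)^2 .
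\]
We call a $C^2$ map $f:\X\to\X$ \emph{local} if
$(Df_zv)_i=\sum_jA_{ij}(z)v_j$ and if, for $z$ in any given ball,
\begin{equation}\label{E:local}
\|A_{ij}(z)\|_{L(B,B_1)}+\|DA_{ij}(z)\|_{L(\X,L(B))}\le a(i-j),\qquad
\sum_ka(k)w(k)<\infty .
\end{equation}
This allows $a(k)=C(1+|k|)^{-s}$ for any $C$ and every $s>d$, which is the whole
range of summable power laws.

\begin{theorem}\label{T:local}
Let $f$ be local, and let $\Lambda=f(\Lambda)$ be a nonempty, bounded,
$\tau$-compact set satisfying {\rm C3)} and {\rm P1)}. Then {\rm C1)}, {\rm C2)}
and {\rm P2)} hold, and
\[
H=\Big\{v:|v|_H:=\sum_iw(i)|v_i|_B<\infty\Big\}
\]
is admissible. Hence there is an ergodic SRB measure relative to $H$. If $f$
commutes with the translations of $\Z^d$ and they preserve $\Lambda$, then there
is also a translation invariant SRB measure relative to $H$.
\end{theorem}

Examples are given in Section \ref{S:examples}. The weight $w$ is used to
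construct mollifiers; we do not know whether $\sum a(k)<\infty$ is enough.

One would like Theorem \ref{T:main} to hold with no hypothesis about $H$. It
does not.

\begin{theorem}\label{T:counter}
There is a $C^\infty$ map on an open subset of $\ell^\infty$ that satisfies
{\rm C1)--C3)}, {\rm P1)} and {\rm P2)} for coordinatewise convergence and has the
following properties. The set $\Lambda$ is an infinite product of circles, $Df$
vanishes on $E^{cs}$, and no invariant measure is an average of measures that are
carried by single unstable manifolds and have absolutely continuous finite
dimensional marginals. In particular, there is no SRB measure relative to any
dense subspace.
\end{theorem}

\section{Proof of Theorem \ref{T:main}}

Throughout, $C$ denotes constants that do not depend on $x\in\hL$ or on the
number of iterates. We write $E^u_x(\delta)$ for the open ball of radius $\delta$
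in $E^u_x$. The definition of $G_n$ gives
\begin{equation}\label{E:green}
G_{k+1}(x)-Df_{x_k}G_k(x)=\begin{cases}I,&k=-1,\\0,&k\ne-1.\end{cases}
\end{equation}

\subsection{Unstable manifolds}
We use Perron's method and keep track of $H$. Only the last sentence of the next
lemma requires H2).

\begin{lemma}\label{L:manifold}
There are $\delta>0$ and maps $\Phi_x:E^u_x(\delta)\to\hL$ with the following
properties, where $\varphi_x(t)=\Phi_x(t)_0$.
\begin{itemize}
\item[(1)] $\Phi_x$ is $\tau$-continuous, $\Phi_x(0)=x$, $T_x\Phi_x(t)=t$ and
$d(\Phi_x(t),\Phi_x(t'))\le C|t-t'|$. The map $\varphi_x$ is $C^2$, with first and
second derivatives bounded by $C$.
\item[(2)] For small $\eta$, independent of $x$, we have
$T_xW(x)\subset E^u_x(\delta/2)$ and $\Phi_xT_x=\mathrm{id}$ on $W(x)$. Moreover
$W^u(x)=\bigcup_{k\ge0}\sigma^kW(\sigma^{-k}x)$.
\item[(3)] If $y=\Phi_x(t)$, then $D\varphi_x(t):E^u_x\to E^u_y$ is an isomorphism
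with inverse $P_x|_{E^u_y}$. It maps $H^u_x$ onto $H^u_y$, and
$t\mapsto D\varphi_x(t)|_{H^u_x}\in L(H^u_x,H)$ is $C^1$ and bounded by $C$
together with its derivative.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=S_\lambda$ be the space of sequences $u=(u_n)_{n\le0}$ in $\X$ with
$\|u\|=\sup e^{-\lambda n}|u_n|<\infty$. Applying P1) to $\lambda\pm\varepsilon$
gives $\|G_n\|\le Ce^{\lambda n-\varepsilon|n|}$. For $t\in E^u_x$, let $Jt$ be
the backward orbit of $t$ in $E^u$. For $g\in S$, put
\[
(\mc Gg)_n=\sum_{j<0}G_{n-j-1}(\sigma^{j+1}x)g_j .
\]
The operators $J$ and $\mc G$ into $S$ are bounded by $C$. By \eqref{E:green},
$u=Jt+\mc Gg$ solves
\[
u_{n+1}=Df_{x_n}u_n+g_n\quad(n<0),\qquad P_xu_0=t .
\]
It is the only solution in $S$. Indeed, if $g=0$, the $E^{cs}$ component of $u_n$
equals $G_k(\sigma^{n-k}x)u_{n-k}$, which tends to $0$ as $k\to\infty$. So a
homogeneous solution lies in $E^u$ and equals $Jt$.

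Put $\mc N(u)_n=f(x_n+u_n)-f(x_n)-Df_{x_n}u_n$ for $\|u\|<r$. Viewed as a map into
$S$, the $n$th component of $\mc N$ has $C^2$ norm at most $Ce^{\lambda n}$. So
$\mc N$ is $C^2$ with bounded derivatives, and $\mc N(0)=0$, $D\mc N(0)=0$. The
sequence $(x_n+u_n)$ is a backward orbit with $P_xu_0=t$ if and only if
\begin{equation}\label{E:perron}
u=Jt+\mc G\mc N(u).
\end{equation}
Choose $r_0<r$ so that $\|\mc GD\mc N(u)\|\le\frac12$ for $\|u\|\le r_0$. Then
\eqref{E:perron} has at most one solution in this ball for any $t$. For
$|t|<\delta$, with $\delta$ small, it has a solution $u(t)$, which is $C^2$ in $t$
with derivatives bounded by $C$. By C3) the points $x_n+u_n(t)$ lie in $\Lambda$.
Let $\Phi_x(t)$ be the orbit that they determine.

The set $\{y:d(x,y)\le r_0\}$ is compact, because the norm is $\tau$-lower
semicontinuous. On it $T_x$ is continuous and injective, so its inverse $\Phi_x$
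is continuous. This proves (1) and the first sentence of (2).

Suppose that $y\in W^u(x)$ converges to $x$ at a rate $\lambda'\in(0,\lambda]$.
For large $k$, the past of $\sigma^{-k}y-\sigma^{-k}x$ is a small solution of
\eqref{E:perron} in $S_{\lambda'}$, with base point $\sigma^{-k}x$ and small $t$.
So is $u(t)\in S_\lambda\subset S_{\lambda'}$. Uniqueness in $S_{\lambda'}$ gives
$\sigma^{-k}y\in W(\sigma^{-k}x)$, which proves (2).

Next,
\[
Du(t)=\big(I-\mc GD\mc N(u(t))\big)^{-1}J .
\]
So $Du(t)v$ is the unique backward orbit in $S$ of the derivative along $y$ whose
time zero term has $P_x$-image $v$. By the first paragraph, applied at $y$, the
time zero terms of the backward orbits in $S$ along $y$ are exactly the vectors
of $E^u_y$. This gives the first sentence of (3).

Let $S_H$ be defined like $S$, with $H$ in place of $\X$. By H2),
$J:H^u_x\to S_H$ and $\mc G:S_H\to S_H$ are bounded by $C$. The operator
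$D\mc N(u)$ is diagonal, with blocks $Df_{x_n+u_n}-Df_{x_n}$. As a function of
$u\in S$ with values in $L(H)$, the $n$th block has $C^1$ norm at most
$Ce^{\lambda n}$. So $u\mapsto D\mc N(u)\in L(S_H)$ is $C^1$, has bounded
derivative, and vanishes at $0$. If $r_0$ is small, the Neumann series for $Du(t)$
therefore converges on $S_H$ as well. Since $P_x$ preserves $H$, the rest of (3)
follows.
\end{proof}

\subsection{Pushing forward smooth measures}
Fix $\delta_1\le\delta/2$ so small that $\Phi_x(t)\in W(x)$ whenever
$|t|\le\delta_1$. Let $M_0$ bound the costs in H3). A \emph{field} is a $C^1$ map
$V$ from an open subset of $E^u_x$ to $H^u_x$. By Lemma \ref{L:trace} it has a
divergence
\[
\dv V(t)=\tr\big(DV(t)|_{H^u_x}\big).
\]

A \emph{piece} $(x,K,\nu,\omega)$ consists of a point $x\in\hL$, a norm compact set
$K\subset\{t\in E^u_x:|t|\le\delta_1\}$, and finite positive measures
$\nu,\omega$ on $K$ such that
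\begin{equation}\label{E:piece}
\Big|\int\dv V\,d\nu\Big|\le\int|V|_H\,d\omega
\end{equation}
for every field $V$ defined near $K$. It \emph{represents} the measure
$(\Phi_x)_*\nu$, and its \emph{roughness} is $\|\omega\|$. For a finite family of
pieces we add the represented measures and the roughnesses.

Pieces exist at every $x$. Rescale a mollifier so that $|\xi|\le\delta_1$. Let
$\nu$ be the law of $\xi$, and let $\omega(A)=\E[\|\beta\|1_A(\xi)]$. Then
\eqref{E:piece} follows from Lemma \ref{L:trace}(2).

\begin{lemma}\label{L:LY}
There is $C$, and for each $n\ge1$ there is $C_n$, with the following property.
For every piece $(x,K,\nu,\omega)$, the measure $\sigma^n_*(\Phi_x)_*\nu$ is
represented by a finite family of pieces of roughness at most
\[
Ce^{-\lambda n}\|\omega\|+C_n\|\nu\| .
\]
\end{lemma}

\begin{proof}
Let $\epsilon<\delta/2$ be a small number depending only on $n$. We first cut the
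piece, and then map each part.

Take the functions $\psi_j$ of Lemma \ref{L:partition} for $K$ and $\epsilon$. Put
\[
K_j=K\cap\supp\psi_j,\qquad\nu_j=\psi_j\nu,\qquad
\omega_j=\psi_j\omega+\|D\psi_j\|_{(H^u_x)^*}\,\nu .
\]
If $V$ is a field near $K_j$, then $\psi_jV$, extended by zero off
$\supp\psi_j$, is a field near $K$, and
$\dv(\psi_jV)=\psi_j\dv V+D\psi_j\,V$. So $(x,K_j,\nu_j,\omega_j)$ is a piece.
Moreover
\begin{equation}\label{E:cut}
\sum_j\nu_j=\nu,\qquad
\sum_j\|\omega_j\|\le\|\omega\|+8M_0\epsilon^{-1}\|\nu\| .
\end{equation}

Fix $j$ and $t_j\in K_j$. The ball $O=\{t\in E^u_x:|t-t_j|<\epsilon\}$ contains
$K_j$. Let $x'=\sigma^n\Phi_x(t_j)$. By Lemma \ref{L:manifold}(1) and C2),
$d(x',\sigma^n\Phi_x(t))\le C_n\epsilon$ on $O$. For small $\epsilon$, Lemma
\ref{L:manifold}(2) therefore gives
\[
\sigma^n\Phi_x(t)=\Phi_{x'}(g(t)),\qquad
g(t)=P_{x'}\big(f^n(\varphi_x(t))-x'_0\big),\qquad|g(t)|\le\delta_1 .
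\]
Put $\Gamma(t)=Dg(t)|_{H^u_x}$ and $y=\Phi_x(t)$. By Lemma \ref{L:manifold}(3) and
H2), $\Gamma(t):H^u_x\to H^u_{x'}$ is an isomorphism, with
\[
\Gamma(t)^{-1}=-P_x\,G_{-n}(\sigma^ny)\,D\varphi_{x'}(g(t)),\qquad
\|\Gamma(t)^{-1}\|\le Ce^{-\lambda n}.
\]
By the same two statements, $\Gamma:O\to L(H^u_x,H^u_{x'})$ is $C^1$ and
$\|D\Gamma\|\le C_n$.

Let $V$ be a field near $g(K_j)$. Then $\tilde V(t)=\Gamma(t)^{-1}V(g(t))$ is a
field near $K_j$. For $h\in E^u_x$,
\[
D\tilde V(t)h=\Gamma(t)^{-1}DV(g(t))Dg(t)h
-\Gamma(t)^{-1}\big(D\Gamma(t)h\big)\tilde V(t).
\]
Restricted to $H^u_x$, the first term is conjugate by $\Gamma(t)$ to
$DV(g(t))|_{H^u_{x'}}$, so its trace is $\dv V(g(t))$. The second term is an
operator from $E^u_x$ to $H^u_x$ of norm at most $C_n|V(g(t))|_H$. By Lemma
\ref{L:trace}(1), after enlarging $C_n$,
\[
|\dv V\circ g-\dv\tilde V|\le C_n|V\circ g|_H .
\]
Applying \eqref{E:piece} to $\tilde V$, we get
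\[
\Big|\int\dv V\,d(g_*\nu_j)\Big|\le\int|V|_H\,d\omega_j',\qquad
\omega'_j=g_*\big(Ce^{-\lambda n}\omega_j+C_n\nu_j\big).
\]
So $(x',g(K_j),g_*\nu_j,\omega_j')$ is a piece, and it represents
$\sigma^n_*(\Phi_x)_*\nu_j$. Summing over $j$ and using \eqref{E:cut} finishes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}
Let $\mc M_Z$ be the set of probability measures on $\hL$, invariant or not, that
have a representation \eqref{E:rep} satisfying \eqref{E:BV} with
$\int c\,d\rho\le Z$. By Lemma \ref{L:closed}, this set is convex and weak$^*$
compact.

Consider a piece, a vector $v\in H^u_x$ and a bounded $C^1$ function $\phi$. Apply
\eqref{E:piece} to the field $\phi(\cdot+sv)v$ and integrate over $s\in[0,1]$:
\[
\Big|\int\phi\,d(\nu^v-\nu)\Big|\le\sup|\phi|\,\|\omega\|\,|v|_H .
\]
By the Stone--Weierstrass theorem, smooth functions of finitely many linear
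functionals are dense in the continuous functions on $K\cup(K+v)$. Hence
$\|\nu^v-\nu\|\le\|\omega\||v|_H$. It follows that a probability measure
represented by a finite family of roughness $m$ belongs to $\mc M_{Cm}$. Here
$\rho$ is supported on the base points of the pieces, and pieces with the same
base point are added.

Choose $N$ with $Ce^{-\lambda N}\le\frac12$ in Lemma \ref{L:LY}. Let $\mu_0$ be
any probability measure represented by a piece. Applying $\sigma^N$ changes a
roughness $m$ into at most $m/2+C_N$. So $\sigma^{kN}_*\mu_0$ is represented by a
family of roughness at most $2C_N+1$ for large $k$. We apply Lemma \ref{L:LY} once
more for $1\le n<N$, and obtain a number $Z$, \emph{independent of $\mu_0$}, such
that
\begin{equation}\label{E:Z}
\sigma^n_*\mu_0\in\mc M_Z\qquad\text{for all large }n.
\end{equation}
Every limit point $\mu$ of $\frac1n\sum_{k<n}\sigma^k_*\mu_0$ is then invariant
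and lies in $\mc M_Z$. So it is an SRB measure satisfying \eqref{E:BV}.

It remains to pass to an ergodic component. Let
$e(y)=\lim\frac1n\sum_{k<n}\delta_{\sigma^{-k}y}$ where this limit exists. If
$y\in W(x)$, then every limit point of $(\sigma^{-k}x,\sigma^{-k}y)$ lies on the
diagonal. So $e(x)$ and $e(y)$ exist simultaneously and are equal. Disintegrate
$\rho$ over the map $e$ into measures $\rho_m$. Then the measures
$\int\mu_x\,d\rho_m$ disintegrate $\mu$ over $e$, so they are the ergodic
components of $\mu$. Almost all of them satisfy \eqref{E:BV} with
$c\in L^1(\rho_m)$. \qed

\subsection{Proofs of Proposition \ref{P:props} and Corollary \ref{C:compact}}

\begin{proof}[Proof of Proposition \ref{P:props}]
(1) By density, $H^u_x=E^u_x$. By Lemma \ref{L:null}, $\mu_x$ is absolutely
continuous on $W^u(x)$ for a.e.\ $x$. Write a subordinate partition, modulo null
sets, as the level sets of a Borel function $p$. For a.e.\ $y$, the atom of $y$
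lies in $W^u(y)$ and contains a neighborhood of $y$ there. Thus, for a.e.\ $x$,
the function $p$ is locally constant on a set of full $\mu_x$-measure. It
therefore takes only countably many values on that set.

Give $(x,y)$ the law $d\mu_x(y)\,d\rho(x)$. The conditional law of $y$ given
$(x,p(y))$ is a normalized restriction of $\mu_x$. So it is absolutely continuous
on the unstable manifold containing the atom. The conditional law of $y$ given
$p(y)$ is an average of such measures on one manifold, and is absolutely
continuous too.

(2) Fix a typical $x$ and let $g=\ell\circ\varphi_x$. For $\nu_x$-a.e.\ $t$, Lemma
\ref{L:manifold}(3) and density give
$Dg(t)H^u_x=\ell(H^u_{\Phi_x(t)})=\R^k$. So $Dg(t)|_F$ is bijective for some $F$
in the countable family of spans of $k$ vectors from a countable dense subset of
$H^u_x$. Let $A\subset\R^k$ be a Borel null set, and put
\[
A_F=\{t\in T_xW(x):g(t)\in A,\ Dg(t)|_F\text{ is bijective}\}.
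\]
This set is $\tau$-Borel, since $g$ is $\tau$-continuous and its directional
derivatives are limits of difference quotients. By the inverse function theorem
it meets each translate of $F$ in a null set. Lemma \ref{L:null} gives
$\nu_x(A_F)=0$ for every $F$, and so $\nu_x(g^{-1}A)=0$.

(3) Suppose that $\dim E^u_y\ge k$ for all $y$. By P2) and compactness, there are
finitely many $\tau$-continuous linear maps $\X\to\R^k$ such that each $E^u_y$ is
mapped onto $\R^k$ by one of them. For fixed $y$, almost every linear combination
of these maps also maps $E^u_y$ onto $\R^k$, because a nonzero polynomial vanishes
only on a null set. By Fubini's theorem, some combination $\ell$ satisfies the
hypothesis of (2).

Take a grid of mesh $\epsilon=e^{-\lambda N}$ in $\R^k$, translated uniformly at
random. Let $\mc Q_j$ be the finite partition of $\hL$ according to the cube
containing $\ell(y_{-jN})$. With $\mathsf H$ denoting Shannon entropy,
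\[
Nh_\mu(f)\ge\mathsf H_\mu\Big(\mc Q_0\Big|\bigvee_{j\ge1}\mc Q_j\Big)\ge
\int\Big(\mathsf H_{\mu_x}(\mc Q_0)-\sum_{j\ge1}\mathsf H_{\mu_x}(\mc Q_j)\Big)
d\rho(x).
\]
For $y\in W(x)$, the point $\ell(y_{-jN})$ stays in a ball of radius
$C\epsilon^j$. For $j\ge1$ this ball meets at most $C$ cubes, and it meets more
than one with probability at most $C\epsilon^{j-1}$. So the expectation of the sum
over $j\ge1$ is bounded as $N\to\infty$. By (2), the law of $\ell(y_0)$ under
$\mu_x$ has a bounded density up to a part of arbitrarily small mass. By concavity
of entropy, $\mathsf H_{\mu_x}(\mc Q_0)\ge(k-o(1))\lambda N$, uniformly in the
position of the grid. Fatou's lemma gives $h_\mu(f)\ge k\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:compact}]
By Lemma \ref{L:manifold}(1), $E^u_x(\delta)\subset P_x(\Lambda-x_0)$. The set
$\Lambda$ is norm compact and the $P_x$ are uniformly bounded. So $E^u_x(\delta)$
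is covered by $N_0$ balls of radius $\delta/2$, with $N_0$ independent of $x$. By
Riesz's lemma $E^u_x$ is finite dimensional, and comparing volumes gives
$2^{\dim E^u_x}\le N_0$. For $H=\X$, conditions H1) and H2) are immediate, and H3)
follows from Lemma \ref{L:product}(2). Now apply Theorem \ref{T:main} and
Proposition \ref{P:props}(1).
\end{proof}

\section{Proof of Theorem \ref{T:local}}

Fix a ball containing $U$ and the corresponding sequence $a$ in \eqref{E:local}.
We may assume that $|v|_B\le|v|_{B_1}$. The weight $w$, defined by the same
formula on any $\R^D$, satisfies $w(k+k')\le w(k)w(k')$.

\subsection{Localization of the splitting}
Hyperbolicity is assumed only in the supremum norm, so we must transfer it to
$H$. In this subsection $\lambda\in(0,\lambda_0)$ is arbitrary. On
$\ell^\infty(\Z;\X)=\ell^\infty(\Z^{d+1};B)$ define
\[
(L_xu)_n=u_n-e^{-\lambda}Df_{x_{n-1}}u_{n-1}.
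\]
By P1) and \eqref{E:green}, $L_x$ has the uniformly bounded right inverse
\begin{equation}\label{E:inverse}
(L_x^{-1}g)_n=\sum_je^{-\lambda(n-j)}G_{n-j}(\sigma^jx)g_j .
\end{equation}
It is also injective. Indeed, if $L_xu=0$, then $v_n=e^{\lambda n}u_n$ is an orbit
of the derivative. Its two components at time $n$ are
$G_k(\sigma^{n-k}x)v_{n-k}$ and $-G_{-k}(\sigma^{n+k}x)v_{n+k}$. By P1), both tend
to $0$ as $k\to\infty$.

\begin{lemma}\label{L:wiener}
There is $\kappa:\Z^{d+1}\to[0,\infty)$ with $\sum_p\kappa(p)w(p)<\infty$ such
that
\[
|u_p|\le\sum_q\kappa(p-q)|(L_xu)_q|
\]
for all $x\in\hL$, all bounded $u$ and all $p\in\Z^{d+1}$.
\end{lemma}

\begin{proof}
By \eqref{E:local}, the $(p,q)$ entry of $L=L_x$ has norm at most
$\tilde a(p-q)$, where $\sum\tilde aw<\infty$ and $\tilde a$ does not depend on
$x$. For an integer $R\ge1$ put
\[
s(p)=\max_{|q-p|\le R}|u_q|,\qquad s_0(p)=\sum_{|q-p|\le2R}|(Lu)_q| .
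\]
Fix $p$. Let $\chi:\Z^{d+1}\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ for
$|q-p|\le R$ and to $0$ for $|q-p|\ge2R$. Then
\[
s(p)\le\|\chi u\|\le C\|L(\chi u)\|\le
Cs_0(p)+C\sup_q\sum_k\tilde a(k)\,|\chi(q-k)-\chi(q)|\,|u_{q-k}| .
\]
A term of the last sum vanishes unless $q-k$ is within $2R$ of $p$ or of $p-k$.
Therefore
\[
s(p)\le Cs_0(p)+C\sum_k\tilde a(k)\min\{1,|k|/R\}
\sum_{e\in\{\pm1\}^{d+1}}\big(s(p+Re)+s(p-k+Re)\big).
\]
This has the form $s\le Cs_0+\varepsilon_R*s$ with $\varepsilon_R\ge0$, and
\[
\sum_j\varepsilon_R(j)w(j/R)\le C\sum_k\tilde a(k)\min\{1,|k|/R\}w(k).
\]
The right side tends to $0$ as $R\to\infty$. Fix $R$ for which it is at most
$\frac12$. Since $s$ is bounded, iteration gives
$s\le C\sum_{m\ge0}\varepsilon_R^{*m}*s_0$. The weight $w(\cdot/R)$ is
submultiplicative and comparable to $w$. So the series of convolution powers is
summable against $w$, and the lemma follows.
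\end{proof}

\subsection{Proof of Theorem \ref{T:local}}
By \eqref{E:local}, $|f(z)_i-f(z')_i|\le\sum_ja(i-j)|z_j-z_j'|$ on a ball. So $f$
is $\tau$-continuous on balls, and C1) holds. Write $Df_z=\sum_kA_k(z)$, where
$A_k$ is the $k$th diagonal of the matrix. Each $A_k$ is a bounded linear function
of $Df$, so it is $C^1$. Its $C^1$ norm is at most $2a(k)$ with values in $L(\X)$,
and at most $2a(k)w(k)$ with values in $L(H)$. Summing over $k$ gives C2) and the
assertions on $Df$ in H2).

Let $\iota v$ be the sequence equal to $v$ at time $0$ and to $0$ at other times.
By \eqref{E:inverse}, $(L_x^{-1}\iota v)_n=e^{-\lambda n}G_n(x)v$. Lemma
\ref{L:wiener} gives
\[
|(G_n(x)v)_i|\le e^{\lambda n}\sum_j\kappa(n,i-j)|v_j| .
\]
So $\|G_n(x)\|_{L(H)}\le Ce^{\lambda n}$ for each $\lambda\in(0,\lambda_0)$, which
completes H2). Condition H1) follows by truncation.

To prove P2), let $x^m\to x$ in $\hL$, and let $v^m\to v$ boundedly and
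coordinatewise. Put $u^m=L_{x^m}^{-1}\iota v^m$ and $u=L_x^{-1}\iota v$. Then
\[
L_{x^m}(u^m-u)=\iota(v^m-v)+(L_x-L_{x^m})u .
\]
For fixed $h$, the map $z\mapsto Df_zh$ is $\tau$-continuous on balls, being a
uniform limit of difference quotients of $f$. So the right side is bounded and
tends to $0$ at each point of $\Z^{d+1}$. By Lemma \ref{L:wiener} and dominated
convergence, $u^m_0\to u_0$ coordinatewise. Since $u_0=(I-P_x)v$, this is P2).

We now prove H3). The space $H$ is an $\ell^1$-sum of copies of $B$. So it has the
approximation property, and so do its complemented subspaces $H^u_x$. Let $H_1$ be
defined like $H$, with $B_1$ in place of $B$. For $v\in H^u_x$ we have
$v=-Df_{x_{-1}}G_{-1}(x)v$, and \eqref{E:local} gives $|v|_{H_1}\le C|v|_H$. By
Lemma \ref{L:product}(3), it suffices to find one mollifier for $(\X,H_1)$.

Let $c_m,\ell_m,e_m$ represent the inclusion $B_1\subset B$. Let $s_{im}$ be
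independent random variables, with law and function $b$ as in Lemma
\ref{L:product}. Put
\[
\xi_i=l(i)^{-1/4}\sum_mc_ms_{im}e_m,\qquad
\beta(v)=\sum_{i,m}l(i)^{1/4}c_m\,b(s_{im})\,\ell_m(v_i).
\]
Since $l(i)\to\infty$, the series for $\xi$ converges in $\X$ uniformly in the
variables $s_{im}$. By Lemma \ref{L:product}(1), it remains to show that $\beta$
is Bochner integrable in $H_1^*$.

Let $Y_i=\sum_mc_m|b(s_{im})|$. By \eqref{E:moments},
$\|Y_i\|_{L^p}\le Cp^{3/2}$ for $p\ge1$. Markov's inequality with $p=\theta l(i)$
gives
\[
\mathbb P\big(Y_i>eC(\theta l(i))^{3/2}\big)\le e^{-\theta}(1+|i|)^{-\theta}.
\]
Summing over $i$ for $\theta\ge d+1$ shows that $Y=\sup_iY_il(i)^{-3/2}$ is
integrable. The part of $\beta$ acting on site $i$ has norm at most
$l(i)^{1/4}Y_i/w(i)\le Yl(i)^{-1/4}$, and the norm of $H_1^*$ is the supremum of
the norms of these parts. So $\beta$ is almost surely a norm limit of finite
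partial sums, and $\|\beta\|\le Y$. Thus $H$ is admissible, and Theorem
\ref{T:main} applies.

Finally, suppose that the system is translation invariant. A translation
$\mathsf S$ is an isometry of $\X$ and an isomorphism of $H$. By
\eqref{E:inverse} it preserves the splitting, and hence the charts. So it maps a
piece to a piece, after multiplying $\omega$ by a constant. Let $\mu$ be the
measure constructed from $\mu_0$ in Section \ref{S:proof}. Then $\mathsf S_*\mu$
is constructed in the same way from $\mathsf S_*\mu_0$. Since $Z$ in \eqref{E:Z}
does not depend on $\mu_0$, all translates of $\mu$ lie in $\mc M_Z$. Any limit of
their averages over growing cubes lies in $\mc M_Z$ and is invariant in space and
time. \qed

\subsection{Examples}\label{S:examples}

\begin{example}
Let $M\ge2$ be an integer, and let $\sum_k(|J_k|+|J_k'|)w(k)<\infty$ and
$2\sum_k|J_k|<M-1$. For angles $(\theta_i,\psi_i)_{i\in\Z^d}$ put
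\[
\theta_i'=M\theta_i+\sum_kJ_k\sin(\theta_{i+k}-\theta_i),\qquad
\psi_i'=\psi_i+\sum_kJ_k'\cos(\theta_{i+k}-\theta_i).
\]
Embed each pair of circles in $B=\mathbb C^2$, and let $\Lambda$ be the resulting
infinite torus. Extend the map to $\X$ by substituting, for each complex variable
$z$, a smooth compactly supported function that equals $z/|z|$ near the unit
circle. The extension is local and maps a neighborhood of $\Lambda$ into
$\Lambda$. By the contraction principle $f(\Lambda)=\Lambda$.

The derivative of $\theta\mapsto\theta'$ has an inverse of norm at most
$(M-2\sum|J_k|)^{-1}<1$. Let $E^{cs}$ consist of the radial and the $\psi$
directions. Let $E^u$ be the graph
$\delta\psi=\sum_{n<0}(\partial\psi'/\partial\theta)\,\delta\theta_n$, where
$(\delta\theta_n)$ is the backward orbit of $\delta\theta$. Then P1) holds, so
Theorem \ref{T:local} applies. There are infinitely many unstable directions and
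infinitely many neutral ones, and the size of $J'$ is unrestricted.
\end{example}

\begin{example}
Consider $u_t=\mathsf D\Delta u+F(t,z,u)$, with $z\in\R^d$ and $u\in\R^q$. Here
$\mathsf D$ is a positive diagonal matrix, and $F$ is smooth, $1$-periodic in $t$,
and bounded together with all its derivatives. Let $B=C([0,1]^d;\R^q)$ and
$B_1=C^{2d+1}([0,1]^d;\R^q)$. A periodic $C^{2d+1}$ extension of an element of
$B_1$ has Fourier coefficients $O(|m|^{-2d-1})$, so $B_1\subset B$ is
$\frac12$-nuclear. Cutting $\R^d$ into unit cubes identifies $\X$ with a closed
subspace of $L^\infty(\R^d;\R^q)$. The time one map $f$ is smooth on this space.

For $t\le1$ the heat semigroup is bounded in the norm
$\sup_ze^{-|z-z_0|}|v(z)|$, uniformly in $z_0$. By Duhamel's formula and
Gronwall's inequality, the first variation of the solution is bounded in this
norm by its initial value $v$. The second variation in the directions $v,v'$ is
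bounded by the same quantity times $C\sup|v'|$. Interior parabolic estimates on
$\frac12\le t\le1$ upgrade the first bound to $B_1$. Thus $f$ is local, with
$a(k)=Ce^{-|k|}$.

By smoothing, a bounded $\tau$-closed set $\Lambda=f(\Lambda)$ is $\tau$-compact.
So every such set satisfying C3) and P1) carries an SRB measure. As in
\cite{LLL2}, verifying partial hyperbolicity for a given equation is a separate
problem.
\end{example}

\section{Proof of Theorem \ref{T:counter}}

The idea is to give every site infinitely many descendants whose statistics
record its state with amplification.

Let $\mc T$ be the tree of finite sequences of positive integers. Its root is $o$,
and the children of $p$ are $p1,p2,\dots$. Let $\X=\ell^\infty(\mc T;\mathbb C)$,
$\Lambda=\{z:|z_i|=1\text{ for all }i\}$ and $r=\frac12$. Let $h$ be the inverse of
the circle diffeomorphism $\theta\mapsto\theta+\frac12\sin\theta$. Then
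$h'\ge\frac23$, and $h$ sends the uniform law to the law with density proportional
to $1+\frac12\cos\theta$. For $z\in U$ write $\theta_i=\arg z_i$, and define
$f(z)_i=e^{\sqrt{-1}\,\theta_i'}$ by
\[
\theta_o'=2\theta_o,\qquad\theta_{pj}'=h(30\,\theta_{pj})+16\,\theta_p .
\]
This map is $C^\infty$ with bounded derivatives, and it is $\tau$-continuous.
Solving for $\theta$ level by level shows that $f(U)=f(\Lambda)=\Lambda$. So
C1)--C3) hold.

Let $E^u$ be tangent to $\Lambda$, and let $E^{cs}=\ker Df$ be radial. Then P2) is
clear. The equation $Df\,v=v'$ in $E^u$ can be solved level by level. It gives
$|v_o|\le\frac12|v'|$ and, inductively,
\[
|v_{pj}|\le\tfrac1{20}\big(|v'|+16|v_p|\big)\le\tfrac12|v'| .
\]
So P1) holds with $\lambda_0=\log2$.

Suppose that an invariant measure $\mu$ is an average as in the statement. Then
its own finite dimensional marginals are absolutely continuous.

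\emph{Step 1: for each $p$, the angles $30\,\theta_{pj}$, $j\ge1$, are independent
and uniform under $\mu$.} Let $I$ consist of $p$ and its ancestors, and let
$I'=I\cup\{p1,\dots,pn\}$. The map $f$ induces smooth expanding maps $f_I$ and
$f_{I'}$ of the finite dimensional tori with these coordinates. By the theorem of
Krzy\.zewski and Szlenk \cite{KS}, a $C^2$ expanding map of a compact connected
manifold has exactly one absolutely continuous invariant probability measure.

Let $m_I$ be this measure for $f_I$. Put $m=m_I\times\mathrm{Leb}^n$ and
$m'=(f_{I'})_*m$. Under $m'$ the coordinates in $I$ have law $m_I$. Given these
coordinates and the previous value $\theta_p^-$ of $\theta_p$, the children are
independent, with density proportional to
$1+\frac12\cos(\theta-16\theta_p^-)$. Multiplication by $30$ sends each such law
to the uniform law. So $(\theta_I,(30\,\theta_{pj})_{j\le n})$ has the same law
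$m_I\times\mathrm{Leb}^n$ under $m'$ as under $m$. As $f_{I'}$ is a function of
these variables, $(f_{I'})_*m'=m'$. Since $m'$ is absolutely continuous, it is the
marginal of $\mu$. This proves Step 1.

The mean of $e^{\sqrt{-1}\,h}$ is $\frac14$. By Step 1, invariance and the law of
large numbers, $\mu$ is carried by the Borel set $A$ of orbits $y$ with
\begin{equation}\label{E:LLN}
\lim_{J\to\infty}\frac1J\sum_{j\le J}y_{n,pj}=\frac14\,y_{n-1,p}^{16}
\qquad\text{for all }n\in\Z,\ p\in\mc T .
\end{equation}

\emph{Step 2: if $y,y'\in A$ lie on one unstable manifold, then
$y_{0,o}=y'_{0,o}$.} Choose $n_0\le0$ with $|y_n-y_n'|\le\frac1{16}$ for
$n\le n_0$. Let $D_k(n)$ be the supremum of $|y_{n,i}-y'_{n,i}|$ over the sites
$i$ of level $k$. For $z,z'$ on the unit circle with $|z-z'|\le\frac1{16}$, we have
$|z^{16}-z'^{16}|\ge\frac{32}\pi|z-z'|$. So \eqref{E:LLN} gives
\[
D_{k+1}(n)\ge\tfrac8\pi D_k(n-1)\qquad(n\le n_0).
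\]
On the other hand $D_0(n)\le2D_0(n-1)$. Hence, for every $k$,
\[
2\ge D_k(n_0)\ge(8/\pi)^kD_0(n_0-k)\ge(4/\pi)^kD_0(n_0).
\]
So $D_0(n_0)=0$, and therefore $D_0(0)=0$.

Almost every measure in the average is carried by $A$. By Step 2, its marginal at
the root is a point mass. This is a contradiction, and it proves the first
assertion.

For the second, note that the coordinates of $T_x(y)$ are
$\sin(\theta_i(y)-\theta_i(x))$. If $H$ is dense, then $P_xH$ projects onto the
whole space spanned by any finite set of these coordinates. By Lemma
\ref{L:null}, continuity along $P_xH$ makes all finite dimensional marginals of
$\nu_x$ absolutely continuous. The same then holds for $\mu_x$, which we have just
excluded. \qed

\appendix

\section{Smooth Measures in Banach Spaces}

Let $F\subset E$ be a continuous inclusion of Banach spaces. If $(\xi,\beta)$ is a
mollifier and $s>0$, then $(s\xi,\beta/s)$ is a mollifier of the same cost. In the
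next two lemmas we fix a mollifier with $|\xi|\le1$ and $\E\|\beta\|\le M_0$.

We use a theorem of Grothendieck \cite[Theorem 1.e.4]{LT}. If $F$ has the
approximation property and $A=\sum\ell_m\otimes v_m$ is an operator on $F$ with
$\sum\|\ell_m\||v_m|<\infty$, then $\tr A=\sum\ell_m(v_m)$ does not depend on the
representation. In particular, the trace of a nuclear operator is invariant under
conjugation by isomorphisms.

\begin{lemma}\label{L:trace}
Suppose that $F$ has the approximation property.
\begin{itemize}
\item[(1)] If $A\in L(E,F)$, then $A|_F$ is nuclear and
$\tr(A|_F)=\E[\beta(A\xi)]$. Hence $|\tr(A|_F)|\le M_0\|A\|$.
\item[(2)] If $V$ is a $C^1$ map from a neighborhood of $K_\xi$ in $E$ to $F$, and
$\dv V=\tr(DV|_F)$, then $\E[\dv V(\xi)]=\E[\beta(V(\xi))]$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $\phi$ linear in \eqref{E:moll} gives $v=\E[\beta(v)\xi]$ for $v\in F$. So
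$A|_F$ is represented by the Bochner integral $\E[\beta\otimes A\xi]$ in the
projective tensor product of $F^*$ and $F$. This proves (1).

If $Q$ is a finite rank operator on $F$, then (2) holds for $QV$, by
\eqref{E:moll} applied to each component. The set
$V(K_\xi)\cup\{DV(t)s:t,s\in K_\xi\}$ is compact in $F$. Choose $Q$ that moves its
points by at most $\epsilon$. By (1), replacing $V$ by $QV$ changes each side of
(2) by at most $M_0\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{L:partition}
Let $K\subset E$ be norm compact and let $\epsilon>0$. There are finitely many
smooth functions $\psi_j:E\to[0,1]$ such that each $K\cap\supp\psi_j$ is nonempty
and has diameter less than $\epsilon$, and such that on $K$
\[
\sum_j\psi_j=1,\qquad\sum_j\|D\psi_j\|_{F^*}\le8M_0/\epsilon .
\]
\end{lemma}

\begin{proof}
Take norming functionals for a finite $\epsilon/8$-net of $K-K$. They give a
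linear map $L:E\to\R^m$, of norm at most $1$ for the maximum norm, with
$|t|\le|Lt|+\epsilon/4$ on $K-K$. Let $(\chi_j)$ be a locally finite smooth
partition of unity on $\R^m$ whose supports have diameter at most $\epsilon/4$.
Put $s=\epsilon/8$ and
\[
\psi_j(t)=\E\big[\chi_j(Lt+sL\xi)\big].
\]
These functions are smooth and sum to $1$. If $t\in\supp\psi_j$, then $Lt$ is
within $s$ of $\supp\chi_j$. So only finitely many supports meet $K$, and we keep
those. Two points of $K\cap\supp\psi_j$ are at distance at most $3\epsilon/4$.
Finally, \eqref{E:moll} gives
$D\psi_j(t)v=s^{-1}\E[\beta(v)\chi_j(Lt+sL\xi)]$ for $v\in F$. Take norms and sum
over $j$.
\end{proof}

Let $s_m$ be independent random variables in $(-1,1)$ with density proportional to
$e^{-X(s)}$, where $X(s)=(1-s^2)^{-2}$. Let $b=X'$. Since $|b|\le4X^{3/2}$ and
$X^qe^{-X}\le q^q$ for $q>0$,
\begin{equation}\label{E:moments}
\|b(s_m)\|_{L^p}\le Cp^{3/2}\qquad(p\ge1).
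\end{equation}

\begin{lemma}\label{L:product}
\begin{itemize}
\item[(1)] Let $e_m\in E$ and $\ell_m\in F^*$. Suppose that $\sum t_me_m$
converges uniformly for $|t_m|\le1$. Suppose that $\sum|\ell_m(v)|<\infty$ and
$v=\sum\ell_m(v)e_m$ for $v\in F$. If $\beta=\sum b(s_m)\ell_m$ is Bochner
integrable, then $(\sum s_me_m,\beta)$ is a mollifier.
\item[(2)] Every $\frac12$-nuclear inclusion has a mollifier. If $\dim E=k$, then
$(E,E)$ has one of cost at most $Ck^2$.
\item[(3)] Let $(\xi,\beta)$ be a mollifier for $(E,F)$, and let $P$ be a bounded
projection of $E$. Let $F'$ be a Banach space continuously included in $F$ and in
$PE$. Then $(P\xi,\beta|_{F'})$ is a mollifier for $(PE,F')$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), $\xi=\sum s_me_m$ takes values in a continuous image of the compact cube
$[-1,1]^{\mathbb N}$. Integration by parts in $s_m$ gives
$\E[D\phi(\xi)e_m]=\E[b(s_m)\phi(\xi)]$. Multiply by $\ell_m(v)$ and sum over $m$.
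For (2), apply (1) to the vectors $c_me_m$ and the functionals $c_m\ell_m$, or to
an Auerbach basis and its dual basis. For (3), apply \eqref{E:moll} to
$\phi\circ P$.
\end{proof}

\section{Measure Theory}

\begin{lemma}\label{L:null}
Let $\nu$ be a finite measure on a compact metrizable subset $Y$ of $(\X,\tau)$.
Suppose that $\nu$ is continuous along a finite dimensional subspace $F$. If a
Borel set $A\subset Y$ meets every translate of $F$ in a Lebesgue null set, then
$\nu(A)=0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\nu^v(A)=0$ for a.e.\ $v\in F$. Expanding $v$ in a basis and
using the triangle inequality, we see that $\|\nu^v-\nu\|\to0$ as $v\to0$ in $F$.
Hence $\nu(A)=0$.
\end{proof}

\begin{lemma}\label{L:closed}
The set $\mc M_Z$ of Section \ref{S:proof} is convex and weak$^*$ compact.
\end{lemma}

\begin{proof}
A representation \eqref{E:rep} is the same as a probability measure
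$d\Pi=d\mu_x(y)\,d\rho(x)$ on the compact set $\mc R=\{(x,y):y\in W(x)\}$. Taking
convex combinations of the measures $\Pi$, and of the measures $c\rho$, proves
convexity.

Let $\mu^k\in\mc M_Z$ converge to $\mu$. After passing to a subsequence,
$\Pi^k\to\Pi$ and $c^k\rho^k\to\gamma$, where $\|\gamma\|\le Z$. Disintegrating
$\Pi$ over $x$ gives a representation \eqref{E:rep} of $\mu$. Let $c$ be the
density of the part of $\gamma$ that is absolutely continuous with respect to
$\rho$. Then $\int c\,d\rho\le Z$.

For $v\in H$, the map $\Theta_v(x,y)=(x,T_x(y)+P_xv)$ is continuous on $\mc R$ by
P2). So $Y=\Theta_v\mc R\cup\Theta_0\mc R$ is compact and metrizable. Let
$\phi\in C(Y)$ with $|\phi|\le1$, and let $0\le\chi\in C(\hL)$. By \eqref{E:BV}
for $\mu^k$, and then by passing to the limit,
\[
\Big|\int\chi(x)\,(\phi\circ\Theta_v-\phi\circ\Theta_0)\,d\Pi\Big|\le
|v|_H\int\chi\,d\gamma .
\]
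As $\chi$ is arbitrary,
$|\int\phi(x,\cdot)\,d(\nu_x^{P_xv}-\nu_x)|\le c(x)|v|_H$ for $\rho$-a.e.\ $x$.
Let $\phi$ run over a countable dense subset of the unit ball of $C(Y)$, and let
$v$ run over a countable dense subset of $H$. We obtain \eqref{E:BV} for these
$v$, outside a single $\rho$-null set. For fixed $x$, the left side of
\eqref{E:BV} is lower semicontinuous in $v$, being a supremum over bounded
$\tau$-continuous test functions. So \eqref{E:BV} holds for all $v\in H$, and
$\mu\in\mc M_Z$.
\end{proof}

\end{document}
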